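# From spans to bisets by generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Ambrogio and Huglo constructed a pseudo-functor from spans of finite groupoids to bisets, using the universal property of the bicategory of spans. We give a short direct proof of their theorem. The biset of a span has one generator for each object of the apex and one relation for each morphism, and each pseudo-functor axiom is a one-line identity on a generator. The proof never inverts an arrow of a groupoid, so it extends to categories.

## 1. Introduction

Let $\mathsf{Span}$ and $\mathsf{Biset}$ be the bicategories of spans and of bisets between finite groupoids. They are recalled in §2.

**Theorem 1** (Dell'Ambrogio–Huglo [DH, Theorem 1.1]). *There is a pseudo-functor $\mathcal R\colon\mathsf{Span}\to\mathsf{Biset}$ which is the identity on objects and sends a span $H\xleftarrow{b}S\xrightarrow{a}G$ to*
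$$\mathcal RS=\int^{s\in S}G(as,-)\times H(-,bs).$$
*Moreover, every biset is canonically isomorphic to the realization of a span.*

**Previous results.** The only proof of the full statement that I know is the one in [DH, §5]. It invokes the universal property of $\mathsf{Span}$ from the monograph [BD, Theorem 5.2.1], after replacing the target by a biequivalent 2-category. Four lemmas then verify its hypotheses. They give:

- two auxiliary pseudo-functors $\mathcal R_!$ and $\mathcal R^*$;
- adjunctions $\mathcal R_!(u)\dashv\mathcal R^*(u)$;
- invertibility of the Beck–Chevalley mates;
- compatibility of the 2-cells and structure maps of $\mathcal R_!$ and $\mathcal R^*$ under taking mates.

Several related results are known. The functors between Hom categories and the category of elements are classical; see Bénabou [Bé] and, for a general theory, Street [St]. Miller [Mi] proves a biequivalence between restricted classes of spans and bisets, with one action free and all 2-cells invertible. Niefield [Ni] obtains an oplax functor on spans composed by strict pullback. Metere [Me] uses the comprehensive factorization to show that the composite of two bisets is the reflection of the composite of their spans. Nakaoka [Na] makes the comparison on isomorphism classes of 1-cells.

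**What is new.** The contribution is the proof in §3. It establishes Theorem 1 in full, including non-invertible 2-cells and all coherence axioms, from the definitions alone. It needs neither the universal property of $\mathsf{Span}$, nor strictification, nor any of the four lemmas above. The individual ingredients are familiar: the presentation in Step 0 is the elementwise form of the classical adjunction between spans and distributors [Bé], and the bijection in Step 2 is a form of the exactness of comma squares [Gu]. The simplification comes from using the presentation both to define every structure map and to check every axiom.

Section 4 gives two by-products, which are not needed for Theorem 1. One is the extension to categories. The other is a short deduction of the Ganter–Nakaoka description of biset functors, for which [DH] refers to outside computations.

## 2. Definitions

This section only writes out the standard definitions used in [DH].

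### Bisets

A biset $U\colon H\to G$ is a functor from $H^{\mathrm{op}}\times G$ to finite sets. We write the actions as $xuy$, for $u\in U(h,g)$, $x\colon g\to g'$ and $y\colon h'\to h$. The 2-cells are the equivariant maps.

For $V\colon K\to H$, the composite $U\otimes V$ consists of the symbols $u\otimes v$, with $u\in U(h,g)$ and $v\in V(k,h)$, modulo the relations $uy\otimes v=u\otimes yv$. The identity of $G$ is $G(-,-)$. The associator rebrackets, and the unitors are $\lambda(x\otimes u)=xu$ and $\rho(u\otimes y)=uy$.

### Spans

A span $S\colon H\to G$ is a diagram $H\xleftarrow{b}S\xrightarrow{a}G$ of finite groupoids. **We use the same letters $b,a$ for the legs of every span.** It helps to picture an object $s$ as a formal arrow from $bs$ to $as$.

A 2-cell $S\Rightarrow S'$ is a class $[\alpha,f,\beta]$ of triples consisting of a functor $f\colon S\to S'$ and natural transformations
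$$\alpha_s\colon afs\to as,\qquad \beta_s\colon bs\to bfs .$$
Two triples $(\alpha,f,\beta)$ and $(\bar\alpha,\bar f,\bar\beta)$ are identified if some natural transformation $\theta\colon f\Rightarrow\bar f$ satisfies
$$\alpha_s=\bar\alpha_s\,a(\theta_s),\qquad \bar\beta_s=b(\theta_s)\,\beta_s. \tag{1}$$
The vertical composite of $[\alpha,f,\beta]$ followed by $[\alpha',f',\beta']$ has functor $f'f$ and components $\alpha_s\alpha'_{fs}$ and $\beta'_{fs}\beta_s$.

For $T\colon K\to H$, the composite $S\circ T$ is the iso-comma groupoid. Its objects are the triples $(s,\gamma,t)$ with $\gamma\colon at\to bs$. Its morphisms $(s,\gamma,t)\to(s',\gamma',t')$ are the pairs $(\sigma\colon s\to s',\ \tau\colon t\to t')$ with
$$b(\sigma)\,\gamma=\gamma'\,a(\tau). \tag{2}$$
Its legs send $(s,\gamma,t)$ to $bt$ and $as$. The identity span $\mathrm{Id}_G$ is $G=G=G$.

The remaining structure is induced by the universal property of iso-commas. Explicitly:

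- For $\varphi=[\alpha,f,\beta]\colon S\Rightarrow S'$ and $\psi=[\alpha',f',\beta']\colon T\Rightarrow T'$, the horizontal composite $\varphi*\psi$ has components $\alpha_s$ and $\beta'_t$, and functor
$$(s,\gamma,t)\mapsto(fs,\ \beta_s\gamma\alpha'_t,\ f't),\qquad(\sigma,\tau)\mapsto(f\sigma,f'\tau).$$
- The associator is $((s,\gamma,t),\delta,v)\mapsto(s,\gamma,(t,\delta,v))$, with identity components.
- The unitor $\lambda\colon\mathrm{Id}_G\circ S\Rightarrow S$ is $(g,\gamma,s)\mapsto s$, with $\alpha=\gamma$ and $\beta=1$.
- The unitor $\rho\colon S\circ\mathrm{Id}_H\Rightarrow S$ is $(s,\gamma,h)\mapsto s$, with $\alpha=1$ and $\beta=\gamma$.

### Pseudo-functors

To prove Theorem 1 we must make $\mathcal R$ a functor on each Hom category and give isomorphisms
$$c\colon\mathcal R(S\circ T)\to\mathcal RS\otimes\mathcal RT,\qquad i\colon\mathcal R(\mathrm{Id}_G)\to G(-,-)$$
satisfying naturality, associativity and the two unit laws:
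$$
\begin{aligned}
&\text{(N)}& c\circ\mathcal R(\varphi*\psi)&=(\mathcal R\varphi\otimes\mathcal R\psi)\circ c,\\
&\text{(A)}& \mathrm{ass}\circ(c\otimes1)\circ c&=(1\otimes c)\circ c\circ\mathcal R(\mathrm{ass}),\\
&\text{(L)}& \lambda\circ(i\otimes1)\circ c&=\mathcal R(\lambda),\\
&\text{(R)}& \rho\circ(1\otimes i)\circ c&=\mathcal R(\rho).
\end{aligned}
$$

## 3. Proof of Theorem 1

**Step 0. The presentation.** By the definition of a coend, $\mathcal RS(h,g)$ is the finite set of triples $(x,s,y)$, with $x\colon as\to g$ and $y\colon h\to bs$, modulo the equivalence relation generated by
$$(x\,a(\sigma),\,s,\,y)\sim(x,\,s',\,b(\sigma)\,y)\qquad(\sigma\colon s\to s'). \tag{3}$$
Let $\langle s\rangle\in\mathcal RS(bs,as)$ be the class of $(1,s,1)$. The class of $(x,s,y)$ is then $x\langle s\rangle y$, and the relations (3) are the translates of
$$a(\sigma)\langle s\rangle=\langle s'\rangle\,b(\sigma). \tag{$*$}$$
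Hence:

> A biset map $\mathcal RS\to U$ is the same as a choice of images $u_s\in U(bs,as)$ for the generators $\langle s\rangle$ that satisfies $(*)$. The map is $x\langle s\rangle y\mapsto xu_sy$.

**Step 1. 2-cells.** Define
$$\mathcal R[\alpha,f,\beta]\colon\ \langle s\rangle\longmapsto\alpha_s\langle fs\rangle\beta_s .$$
These images satisfy $(*)$, by naturality of $\alpha$ and $\beta$:
$$a(\sigma)\,\alpha_s\langle fs\rangle\beta_s=\alpha_{s'}\,a(f\sigma)\langle fs\rangle\beta_s=\alpha_{s'}\langle fs'\rangle\, b(f\sigma)\beta_s=\alpha_{s'}\langle fs'\rangle\beta_{s'}\,b(\sigma).$$
They do not depend on the representative, since for $\theta$ as in (1),
$$\alpha_s\langle fs\rangle\beta_s=\bar\alpha_s\,a(\theta_s)\langle fs\rangle\beta_s=\bar\alpha_s\langle\bar fs\rangle\, b(\theta_s)\beta_s=\bar\alpha_s\langle\bar fs\rangle\bar\beta_s .$$
Identities go to identities. Applying two such maps in turn sends $\langle s\rangle$ to $\alpha_s\alpha'_{fs}\langle f'fs\rangle\beta'_{fs}\beta_s$, as does $\mathcal R$ of the vertical composite. So $\mathcal R$ is a functor on each Hom category.

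**Step 2. Composites and identities.** Define
$$c\colon\ \langle s,\gamma,t\rangle\longmapsto\langle s\rangle\gamma\otimes\langle t\rangle,\qquad\qquad i\colon\ \langle g\rangle\longmapsto1_g .$$
For $i$, condition $(*)$ reads $\sigma\,1=1\,\sigma$. For $c$, it follows from (2):
$$a(\sigma)\langle s\rangle\gamma\otimes\langle t\rangle=\langle s'\rangle\, b(\sigma)\gamma\otimes\langle t\rangle=\langle s'\rangle\gamma'\otimes a(\tau)\langle t\rangle=\langle s'\rangle\gamma'\otimes\langle t'\rangle\, b(\tau).$$

In $\mathcal R(\mathrm{Id}_G)$, relation $(*)$ gives $x\langle g\rangle y=xy\langle h\rangle$ for $y\colon h\to g$. So $i$ has inverse $z\mapsto z\langle h\rangle$, where $h$ is the source of $z$.

The inverse of $c$ is
$$d\colon\ x\langle s\rangle y\otimes z\langle t\rangle w\longmapsto x\langle s,yz,t\rangle w .$$
To see that $d$ is well defined, consider the three kinds of relation in its source. Moving an arrow across $\otimes$ does not change $yz$. Moving an arrow across $\langle s\rangle$ or $\langle t\rangle$ as in (3) does not change the value either, because
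$$a(\sigma)\langle s,\gamma,t\rangle=\langle s',b(\sigma)\gamma,t\rangle,\qquad\langle s,\gamma\,a(\tau),t\rangle=\langle s,\gamma,t'\rangle\,b(\tau).$$
These two equations are $(*)$ for the morphisms $(\sigma,1)$ and $(1,\tau)$ of $S\circ T$. The formulas for $c$ and $d$ give $dc=1$ and $cd=1$ at once.

**Step 3. The axioms.** Each axiom equates two biset maps out of the realization of a span, so it suffices to compare them on a generator. Substituting the definitions gives:

| Axiom | Generator | Left side | Right side |
|---|---|---|---|
| (N) | $\langle s,\gamma,t\rangle$ | $\alpha_s\langle fs\rangle\beta_s\gamma\alpha'_t\otimes\langle f't\rangle\beta'_t$ | $\alpha_s\langle fs\rangle\beta_s\gamma\otimes\alpha'_t\langle f't\rangle\beta'_t$ |
| (A) | $\langle(s,\gamma,t),\delta,v\rangle$ | $\langle s\rangle\gamma\otimes(\langle t\rangle\delta\otimes\langle v\rangle)$ | $\langle s\rangle\gamma\otimes(\langle t\rangle\delta\otimes\langle v\rangle)$ |
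| (L) | $\langle g,\gamma,s\rangle$ | $\lambda(\gamma\otimes\langle s\rangle)$ | $\gamma\langle s\rangle$ |
| (R) | $\langle s,\gamma,h\rangle$ | $\rho(\langle s\rangle\gamma\otimes1_h)$ | $\langle s\rangle\gamma$ |

The two sides agree in every row. Thus $\mathcal R$ is a pseudo-functor.

**Step 4. Every biset is realized.** Given $U\colon H\to G$, let $\mathcal EU$ be its category of elements, a finite groupoid. Its objects are the elements of $\coprod_{h,g}U(h,g)$. Its morphisms $u\to u'$ are the pairs $(x,y)$ of arrows of $G$ and $H$ with $xu=u'y$. It is a span: put $au=g$ and $bu=h$ for $u\in U(h,g)$, and $a(x,y)=x$ and $b(x,y)=y$.

By the definition of the morphisms, $\langle u\rangle\mapsto u$ satisfies $(*)$. So it defines a map
$$\varepsilon_U\colon\mathcal{RE}U\to U.$$
Relation $(*)$ for the morphisms $(x,1)\colon u\to xu$ and $(1,y)\colon uy\to u$ gives $x\langle u\rangle y=\langle xuy\rangle$. Hence $u\mapsto\langle u\rangle$ is inverse to $\varepsilon_U$.

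This isomorphism involves no choices, and it is natural in $U$. Indeed, a map $m\colon U\to U'$ induces the 2-cell $\mathcal Em=[1,\,u\mapsto m(u),\,1]$, and both $m\circ\varepsilon_U$ and $\varepsilon_{U'}\circ\mathcal{RE}m$ send $\langle u\rangle$ to $m(u)$. ∎

## 4. Two by-products

### 4.1 Categories

Read §2 with finite categories in place of finite groupoids, including the apexes. Then $S\circ T$ is a comma category, and $\alpha,\beta,\theta$ need not be invertible. Take the 2-cells to be the classes for the equivalence relation *generated* by (1).

**Theorem 2.** *These spans of finite categories form a bicategory, and Theorem 1 holds for it. The same is true for small categories and set-valued bisets.*

*Proof.* Section 3 never inverts an arrow of $G$, $H$, $K$ or an apex, so it applies verbatim. It remains to see that the spans form a bicategory.

The category axioms, the interchange law, naturality of the associator and unitors, and the pentagon already hold for triples, directly from the formulas of §2. So does the triangle axiom: both sides are $((s,\gamma,h),\delta,t)\mapsto(s,\gamma\delta,t)$ with identity components.

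Both compositions respect (1). For vertical composition, whisker $\theta$. For horizontal composition, use $(\theta_s,1)$ or $(1,\theta_t)$.

The associator is plainly invertible. The unitors $\lambda$ and $\rho$ have sections $s\mapsto(as,1,s)$ and $s\mapsto(s,1,bs)$, with identity components. The composites in the other order are identified with the identity triples by the natural transformations
$$(\gamma,1)\colon(as,1,s)\to(g,\gamma,s),\qquad(1,\gamma)\colon(s,\gamma,h)\to(s,1,bs),$$
which satisfy (1). So the unitors are invertible. ∎

### 4.2 Biset functors

Return to finite groupoids and fix a commutative ring $\Bbbk$. Form $\Bbbk$-linear categories $\mathrm{Sp}_\Bbbk$ and $\mathrm{Bis}_\Bbbk$ by taking isomorphism classes of 1-cells, group-completing under disjoint union, and tensoring with $\Bbbk$. The $\Bbbk$-linear functors from these categories to $\Bbbk$-modules are, respectively, the *global Mackey functors* and the *biset functors*.

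Since $\mathcal R$ preserves disjoint unions, it induces a $\Bbbk$-linear functor $F\colon\mathrm{Sp}_\Bbbk\to\mathrm{Bis}_\Bbbk$. For a surjective homomorphism of finite groups $\pi\colon P\to Q$, let $D_\pi$ be the span $Q\xleftarrow{\pi}P\xrightarrow{\pi}Q$. It acts on a global Mackey functor as $\mathrm{def}_\pi\circ\mathrm{inf}_\pi$. Let $I$ be the $\Bbbk$-linear ideal of $\mathrm{Sp}_\Bbbk$ generated by all the differences $[D_\pi]-[\mathrm{Id}_Q]$.

**Corollary 3** (Ganter [Ga], Nakaoka [Na]). *The functor $F$ induces an isomorphism $\mathrm{Sp}_\Bbbk/I\cong\mathrm{Bis}_\Bbbk$. Hence biset functors form the full subcategory of global Mackey functors satisfying $\mathrm{def}_\pi\circ\mathrm{inf}_\pi=\mathrm{id}$ for all $\pi$.*

The functor $\eta$ in the proof is the first factor of the comprehensive factorization, as in [Me]. Compare also the stabilizerwise image of [Na].

*Proof.* The bisets $\mathcal RD_\pi$ and $\mathcal R\,\mathrm{Id}_Q$ have the same presentation: one generator, commuting with every element of $Q$. So $F(I)=0$.

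The construction $\mathcal E$ preserves isomorphisms and disjoint unions. By Step 4 it therefore induces a linear section of $F$ on each Hom module. It remains to show that $[S]\equiv[\mathcal{ER}S]$ modulo $I$ for every span $S\colon H\to G$.

We use the standard fact that an equivalence $f$ of apexes commuting with the legs is an isomorphism of spans. (If $f'$ is an adjoint quasi-inverse with counit $e\colon ff'\Rightarrow1$, the inverse 2-cell is $[ae,f',be^{-1}]$.)

Consider the functor
$$\eta\colon S\to\mathcal{ER}S,\qquad s\mapsto\langle s\rangle,\quad\sigma\mapsto(a\sigma,b\sigma),$$
which commutes with the legs. It is essentially surjective, because $(x,y^{-1})$ is a morphism $\langle s\rangle\to x\langle s\rangle y$. It is also full. Indeed, since $S$ is a groupoid, (3) is already an equivalence relation, so $x\langle s\rangle=\langle s'\rangle y$ forces $(x,y)=(a\sigma,b\sigma)$ for some $\sigma\colon s\to s'$.

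Choose one object in each component of $S$. Their images under $\eta$ represent the components of $\mathcal{ER}S$, each exactly once. On these skeleta, $\eta$ is a disjoint union of surjective group homomorphisms $\pi_j\colon P_j\to Q_j$. Let $b_j,a_j$ be the legs of $\mathcal{ER}S$ restricted to $Q_j$, and put
$$B_j=(H\xleftarrow{b_j}Q_j=Q_j),\qquad A_j=(Q_j=Q_j\xrightarrow{a_j}G).$$
The functor $p\mapsto(\pi_jp,\,p,\,\pi_jp)$ from $P_j$ to the apex of $A_j\circ D_{\pi_j}\circ B_j$, at the object whose two connecting arrows are identities, is an equivalence commuting with the legs. The same holds with $\mathrm{id}_{Q_j}$ in place of $\pi_j$. Therefore
$$[S]-[\mathcal{ER}S]=\sum_j[A_j]\circ\big([D_{\pi_j}]-[\mathrm{Id}_{Q_j}]\big)\circ[B_j]\ \in I. \qquad ∎$$

The tensor-monadicity result [DH, Theorem 1.4] is independent of Theorem 1 and is not treated here.
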